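\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ord}[2]{{\ell}_{#1}({#2})}

\title[The average multiplicative order]{On the average multiplicative order: a short proof of a theorem of Kurlberg and Pomerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\ell_g(n)$ for the order of $g$ in $(\Z/n\Z)^\times$. In answer to a question of Arnold, Kurlberg and Pomerance estimated the average of $\ell_g(n)$ over $n\le x$, assuming the Generalized Riemann Hypothesis. We give a short proof of their theorem from standard results on primes. The unconditional upper bound, which they take from the work of Erd\H os, Pomerance, and Schmutz on Carmichael's function, is proved here as well.
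\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be an integer with $|g|>1$. For a positive integer $n$ coprime to $g$, write $\ord{g}{n}$ for the order of $g$ in $(\Z/n\Z)^\times$, and put
$$
T_g(x):=\frac1x\sum_{\substack{n\le x\\ (n,g)=1}}\ord{g}{n}.
$$
Arnold \cite{Ar} predicted that $T_g(x)$ is asymptotic to a constant multiple of $x/\log x$. Shparlinski \cite{Sh} found that it grows faster if one assumes the Generalized Riemann Hypothesis\footnote{We use it only for the Dedekind zeta functions of the splitting fields of $X^q-g$, with $q$ prime. A proof for all number fields has just been announced \cite{OA}. We do not rely on that work, and keep the hypothesis explicit.} (GRH). The rate of growth involves the constant
$$
B={\rm e}^{-\gamma}\prod_p\left(1-\frac1{(p-1)^2(p+1)}\right)=0.34537\dots,
$$
where $\gamma$ is Euler's constant, and was found by Kurlberg and Pomerance \cite[Theorem~1]{KP}. Our purpose is to give a simpler proof of their result.

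\begin{thm}
\label{thm:main}
If the GRH is true, then as $x\to\infty$, uniformly for $1<|g|\le\log x$,
$$
T_g(x)=\frac{x}{\log x}\exp\left(\frac{B\log\log x}{\log\log\log x}(1+o(1))\right).
$$
The upper bound does not require the GRH.
\end{thm}

The order $\ord{g}{n}$ divides Carmichael's function $\lambda(n)$, the exponent of $(\Z/n\Z)^\times$. Erd\H os, Pomerance, and Schmutz \cite{EPS} had obtained the same formula for the average of $\lambda(n)$, and unconditional versions with an extra average over $g$ were deduced from it in \cite{LS,Kim}. The proof in \cite{KP} quotes \cite{EPS} for the upper bound, and for the lower bound it quotes and adapts four lemmas of that paper. The primes are sorted into classes by the value of $(p-1,m!)$, with $m$ somewhat below $\log\log x$. Each class is estimated separately, and one then sums over all vectors recording how many prime factors of $n$ lie in each class.

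We use no result of \cite{EPS} or \cite{KP}, and make two changes of method. First, we do not sort the primes. We give $p$ the weight $1/(p-1,m!)$, whose mean value is about $B/\log m$. This one mean value drives both bounds, and it reduces the upper bound to a few lines on a multiplicative function. Second, for the lower bound we take $m$ somewhat \emph{above} $\log\log x$. This hardly changes $B/\log m$, but it makes common factors of the numbers $(p-1)/(p-1,m!)$ so rare that a union bound removes them. The same bound handles the small prime factors of $n$ and the large one, so no lower bound sieve is needed. Moreover, the only Kummer extensions that arise have the generic degree $q(q-1)$.

Several ideas are borrowed. From \cite{EPS} come the modulus $m!$, the inequality underlying \eqref{eq:lambda} below, and the plan of building $n$ from many small primes and one large prime, subject to coprimality conditions. The requirement that $(p-1)/(p-1,m!)$ divide $\ord{g}{p}$ is from \cite{KP}. As there, it is verified by the method of Hooley \cite{Ho}.

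\section{Some preliminary results}

The letters $p,q$ are reserved for primes, and all implied constants are absolute. Throughout, $x$ is sufficiently large and
$$
y=\log\log x,\qquad L=\log y,\qquad t_0=\exp(y^2).
$$

Besides the prime number theorem and Mertens' theorems, we quote three results. Let $\pi(t;d)$ count the primes $p\le t$ with $p\equiv1\pmod d$. The Brun--Titchmarsh inequality \cite{MV} says that $\pi(t;d)\le 2t/(\phi(d)\log(t/d))$ for $t>d$. It gives
\begin{equation}
\label{eq:BT}
\pi(t;d)\ll\frac{\pi(t)}{\phi(d)}\qquad(d\le t^{2/3}),
\end{equation}
and, by partial summation (using $\pi(t;q)\le t/q$ for $t\le 3q$),
\begin{equation}
\label{eq:BTrecip}
\sum_{\substack{p\le x\\ q\mid p-1}}\frac1p\ll\frac yq\qquad\text{for every prime $q$.}
\end{equation}
Next, we need a weak form of the Bombieri--Vinogradov theorem \cite[Ch.~28]{Da}:
\begin{equation}
\label{eq:BV}
\sum_{d\le t^{1/3}}\left|\pi(t;d)-\frac{\pi(t)}{\phi(d)}\right|\ll\frac{\pi(t)}{\log t}.
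\end{equation}
Finally, let $K/\Q$ be a Galois extension of degree $N$, unramified outside the primes dividing the positive integer $M$. If $\zeta_K(s)$ satisfies the Riemann Hypothesis, then the Chebotarev density theorem of Lagarias and Odlyzko \cite{LO}, in the form given by Serre \cite[$(20_R)$]{Se}, implies for $t\ge2$ that
\begin{equation}
\label{eq:cheb}
|\{p\le t: p\text{ splits completely in }K\}|\ll\frac{\pi(t)}{N}+t^{1/2}\log(MNt).
\end{equation}

Given an integer $m\ge2$, we write
$$
D=m!,\qquad f(n)=\prod_{p\mid n}\frac1{(p-1,D)}.
$$

\begin{lem}
\label{lem:mean}
For $t\ge D^3$,
$$
\sum_{p\le t}f(p)=\pi(t)\left(\frac{B}{\log m}+O\left(\frac1{\log^2m}\right)\right).
$$
\end{lem}

\begin{proof}
Let $h$ be the multiplicative function with $h(q^j)=q^{-j}-q^{1-j}$ for $j\ge1$, so that $|h|\le1$ and $\sum_{d\mid n}h(d)=1/n$. Taking $n=(p-1,D)$, and using \eqref{eq:BV} and $\log t\ge m$, we get
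$$
\sum_{p\le t}f(p)=\sum_{d\mid D}h(d)\pi(t;d)=\pi(t)\bigl(\delta+O(1/m)\bigr),
$$
where
$$
\delta=\sum_{d\mid D}\frac{h(d)}{\phi(d)}=\prod_{q^a\|D}\Bigl(1-\sum_{j=1}^aq^{1-2j}\Bigr).
$$
Here $q$ runs over the primes up to $m$, and $q^{a+1}>m$ because $q^{a+1}\nmid m!$. Extending the sum over $j$ to infinity therefore multiplies the factor at $q$ by $1+O(1/(qm))$, and turns it into
$$
1-\frac{q}{q^2-1}=\left(1-\frac1q\right)\left(1-\frac1{(q-1)^2(q+1)}\right).
$$
Mertens' theorem now gives $\delta=B/\log m+O(1/\log^2m)$.
\end{proof}

We shall use two values of $m$. Both satisfy $\log m=L+O(\log L)$ and $m\le yL^4$. Hence $D^3\le t_0$, and Lemma~\ref{lem:mean} applies for $t\ge t_0$ with error term $O(\pi(t)/L^2)$.

\begin{lem}
\label{lem:partial}
Suppose that $\beta$ and the numbers $w_p$ lie in $[0,1]$, and that $\sum_{p\le t}w_p=\pi(t)(\beta+O(L^{-2}))$ for $t_0\le t\le x$. Then
$$
\sum_{p\le z}\frac{w_p}{p}=\beta y+O\left(\frac y{L^2}\right)\qquad(x^{1/y}\le z\le x).
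$$
\end{lem}

\begin{proof}
By partial summation, the sum is
$$
\bigl(\beta+O(L^{-2})\bigr)\int_{t_0}^z\frac{\pi(t)}{t^2}\,dt+O(\log\log t_0).
$$
Since $\log\log t_0=2L$ and $\log\log z=y+O(L)$, the integral is $y+O(L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

For each of our two values of $m$ we have $By/\log m=By/L+O(y\log L/L^2)$. It therefore suffices to compare $T_g(x)$ with
$$
\frac{x}{\log x}\exp\left(\frac{By}{\log m}+O\left(\frac y{L^2}\right)\right),
$$
from above for one value and from below for the other.

\subsection{The upper bound}

Take $m=\lfloor y/L^3\rfloor$, so that $\log D\le y/L^2$. The integer
$$
D\prod_{p^a\|n}\frac{\phi(p^a)}{(p-1,D)}
$$
is a multiple of $\phi(p^a)$ for every $p^a\|n$. Hence
\begin{equation}
\label{eq:lambda}
\lambda(n)\le Dnf(n).
\end{equation}
We sum $f$ by a classical device (compare \cite[Theorem~01]{HT}). Since $\log x\le x/n+\sum_{d\mid n}\Lambda(d)$ and $f(db)\le f(b)$, Chebyshev's bound gives
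$$
\log x\sum_{n\le x}f(n)\le x\sum_{n\le x}\frac{f(n)}n+\sum_{b\le x}f(b)\sum_{d\le x/b}\Lambda(d)\ll x\sum_{n\le x}\frac{f(n)}n.
$$
The last sum is at most $\prod_{p\le x}(1+f(p)/(p-1))\ll\exp(\sum_{p\le x}f(p)/p)$. So by \eqref{eq:lambda} and Lemmas~\ref{lem:mean} and~\ref{lem:partial},
$$
T_g(x)\le\frac1x\sum_{n\le x}\lambda(n)\le D\sum_{n\le x}f(n)\le\frac{x}{\log x}\exp\left(\frac{By}{\log m}+O\left(\frac y{L^2}\right)\right).
$$

\subsection{Some lemmas for the lower bound}

From now on assume the GRH, let $1<|g|\le\log x$, and take $m=\lfloor yL^4\rfloor$. Define
$$
\beta=\frac B{\log m},\qquad r(p)=\frac{p-1}{(p-1,D)}=(p-1)f(p),\qquad s(n)=\sum_{q\mid n}\frac1q.
$$
Call a prime $p$ \emph{good} if
$$
s(r(p))\le\frac1{yL},\qquad p\nmid g,\qquad\text{and}\qquad r(p)\mid\ord{g}{p}.
$$

\begin{lem}
\label{lem:good}
For $t_0\le t\le x$, all but $O(\pi(t)/L^2)$ of the primes $p\le t$ are good.
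\end{lem}

\begin{proof}
Let $q^a\|D$, where $a\ge0$. If $q\mid r(p)$, then $q^{a+1}\mid p-1$. We have $\max(q,m)\le q^{a+1}\le qD\le qt^{1/3}$. Using \eqref{eq:BT} for $q\le t^{1/3}$ and the trivial bound for larger $q$, we find that
$$
\sum_{p\le t}s(r(p))\ll\sum_{q}\frac{\pi(t)}{q\max(q,m)}+\sum_{q>t^{1/3}}\frac t{q^2}\ll\frac{\pi(t)L}{m}\ll\frac{\pi(t)}{yL^3}.
$$
So only $O(\pi(t)/L^2)$ primes $p\le t$ fail the first condition. Only $O(\log|g|)$ fail the second.

Suppose that $p\le t$ fails the third condition alone. As $r(p)\mid p-1$, some prime factor $q$ of $r(p)$ must divide $(p-1)/\ord{g}{p}$, and the first condition forces $q\ge yL$. Put $\eta=L^{-2}$. Then $t^\eta\ge\exp(y^2/L^2)\ge\log^3x$, so that
\begin{equation}
\label{eq:eta}
t^{1-\eta}\log x\ll\pi(t)/L^2.
\end{equation}
Following Hooley, we consider three ranges for $q$.

\emph{First range: $yL\le q\le t^{1/2-\eta}$.} Since $2^q>\log x\ge|g|$, the integer $g$ is not a $q$th power. So $X^q-g$ is irreducible, and its splitting field has degree $q(q-1)$. This field is unramified outside the primes dividing $qg$. The prime $p$ splits completely in it, because $q\mid p-1$ and $g^{(p-1)/q}\equiv1\pmod p$. By \eqref{eq:cheb}, the number of such $p$ is
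$$
\ll\sum_{yL\le q\le t^{1/2-\eta}}\left(\frac{\pi(t)}{q^2}+t^{1/2}\log x\right)\ll\frac{\pi(t)}{yL}+t^{1-\eta}\log x.
$$

\emph{Second range: $t^{1/2-\eta}<q\le t^{1/2+\eta}$.} The sum of $1/q$ over this range is $O(\eta+1/\log t)=O(\eta)$. As $q\mid p-1$, there are $O(\eta\pi(t))$ such $p$, by \eqref{eq:BT}.

\emph{Third range: $q>t^{1/2+\eta}$.} Now $\ord{g}{p}<t^{1/2-\eta}$, so $p$ divides the nonzero integer $\prod_{1\le j<t^{1/2-\eta}}(g^j-1)$, which has $O(t^{1-2\eta}\log|g|)$ prime factors.

By \eqref{eq:eta}, each range contributes $O(\pi(t)/L^2)$.
\end{proof}

For a positive integer $R$, let $\cP(R)$ be the set of good primes $p$ with $(r(p),R)=1$.

\begin{lem}
\label{lem:next}
There is an absolute constant $C>0$ such that, if $R\le x^{1/3}$ and $s(R)\le L^{-2}$, then
\begin{align}
\sum_{\substack{p\le x^{1/y}\\ p\in\cP(R)}}\frac{r(p)}{p^2}&\ge E:=\beta y-\frac{Cy}{L^2},\label{eq:small}\\
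\sum_{\substack{p\le t\\ p\in\cP(R)}}r(p)&\gg\frac{t^2}{L\log x}\qquad(x^{2/3}\le t\le x).\label{eq:large}
\end{align}
\end{lem}

\begin{proof}
Since $0<f(p)\le1$, Lemmas~\ref{lem:mean} and~\ref{lem:good} give
\begin{equation}
\label{eq:goodmean}
\sum_{\substack{p\le t\\ p\text{ good}}}f(p)=\pi(t)\bigl(\beta+O(L^{-2})\bigr)\qquad(t_0\le t\le x).
\end{equation}
Note that a good prime outside $\cP(R)$ is $1$ modulo some prime $q\mid R$.

By \eqref{eq:goodmean} and Lemma~\ref{lem:partial}, the sum of $f(p)/p$ over the good primes $p\le x^{1/y}$ is $\beta y+O(y/L^2)$. By \eqref{eq:BTrecip}, those outside $\cP(R)$ contribute $O(ys(R))=O(y/L^2)$. As $r(p)/p^2\ge f(p)/p-1/p^2$, we obtain \eqref{eq:small}.

By \eqref{eq:goodmean} at $t$ and at $t/2$, the sum of $f(p)$ over the good primes in $(t/2,t]$ is $\gg\pi(t)/L$. By \eqref{eq:BT}, which applies because $R\le t^{1/2}$, those outside $\cP(R)$ contribute $O(\pi(t)s(R))=O(\pi(t)/L^2)$. As $r(p)\gg tf(p)$ in this interval, we obtain \eqref{eq:large}.
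\end{proof}

\subsection{Conclusion}

Let $k=\lfloor E\rfloor$, so that $1\le k\le y/L$. Consider all sequences $p_1,\dots,p_{k+1}$ of good primes such that
\begin{itemize}
\item $p_1,\dots,p_k\le x^{1/y}$ and $n:=p_1\cdots p_{k+1}\le x$;
\item the numbers $r(p_1),\dots,r(p_{k+1})$ are pairwise coprime.
\end{itemize}
Such an $n$ is coprime to $g$, and $r(p_i)\mid\ord{g}{p_i}\mid\ord{g}{n}$ for each $i$. Hence $\ord{g}{n}\ge r(p_1)\cdots r(p_{k+1})$. Each $n$ comes from at most $(k+1)!$ sequences, so
$$
xT_g(x)\ge\frac1{(k+1)!}\sum_{p_1,\dots,p_{k+1}}r(p_1)\cdots r(p_{k+1}).
$$
Once $p_1,\dots,p_j$ have been chosen, where $0\le j\le k$, the next prime may be any member of $\cP(R_j)$ of the permitted size, where $R_j=r(p_1)\cdots r(p_j)$. Lemma~\ref{lem:next} applies to $R_j$, since
$$
R_j\le p_1\cdots p_j\le x^{1/L}\le x^{1/3},\qquad s(R_j)\le\frac{k}{yL}\le\frac1{L^2}.
$$
We first sum over $p_{k+1}$, using \eqref{eq:large} with $t=x/(p_1\cdots p_k)$. We then sum over $p_k,\dots,p_1$ in turn, using \eqref{eq:small}. This yields
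$$
T_g(x)\gg\frac{x}{(k+1)!\,L\log x}\sum_{p_1,\dots,p_k}\prod_{i=1}^k\frac{r(p_i)}{p_i^2}\ge\frac{x}{L\log x}\cdot\frac{E^k}{(k+1)!}.
$$
By Stirling's formula, $E^k/(k+1)!\ge k^k/(k+1)!\gg{\rm e}^kk^{-3/2}$. Since $k=By/\log m+O(y/L^2)$, we conclude that
$$
T_g(x)\ge\frac{x}{\log x}\exp\left(\frac{By}{\log m}+O\left(\frac y{L^2}\right)\right).
$$
This proves Theorem~\ref{thm:main}, with $O(\log L/L)$ in place of $o(1)$. \qed

\section{Remarks}

If the two conditions involving $g$ are dropped from the definition of a good prime, the GRH is no longer needed, and $r(p_1)\cdots r(p_{k+1})$ still divides $\lambda(n)$. So the argument also proves unconditionally the theorem of \cite{EPS} on the average of $\lambda(n)$.

It is noted in \cite{KP} that Theorem~\ref{thm:main} extends to rationals $g=a/b\ne0,\pm1$ with $|a|,|b|\le\log x$, the sum being over $n$ coprime to $ab$. The proof above allows $|a|,|b|\le x$. Only Lemma~\ref{lem:good} is affected. There we replace divisibility of $g$ by divisibility of $ab$, $g^j-1$ by $a^j-b^j$, and $\log|g|$ by $\log x$, which \eqref{eq:eta} absorbs. In the first range, $g$ may now be a $q$th power for some primes $q\ge yL$. Their product divides every exponent in the prime factorization of $g$, so it is $O(\log x)$, and there are $O(y/L)$ of them. By \eqref{eq:BT} each accounts for $O(\pi(t)/(yL))$ primes $p$, and the total is again $O(\pi(t)/L^2)$.

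\begin{thebibliography}{99}

\bibitem{Ar}
V.~I. Arnold, \emph{Number-theoretical turbulence in Fermat--Euler arithmetics and large Young diagrams geometry statistics}, J. Math. Fluid Mech. \textbf{7} (2005), S4--S50.

\bibitem{Da}
H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, New York, 2000.

\bibitem{EPS}
P. Erd\H os, C. Pomerance, and E. Schmutz, \emph{Carmichael's lambda function}, Acta Arith. \textbf{58} (1991), 363--385.

\bibitem{HT}
R.~R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{Ho}
C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{Kim}
S. Kim, \emph{On the order of $a$ modulo $n$, on average}, arXiv:1509.03768.

\bibitem{KP}
P. Kurlberg and C. Pomerance, \emph{On a problem of Arnold: the average multiplicative order of a given integer}, Algebra Number Theory \textbf{7} (2013), 981--999; arXiv:1108.5209.

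\bibitem{LO}
J.~C. Lagarias and A.~M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields (Durham, 1975), Academic Press, London, 1977, 409--464.

\bibitem{LS}
F. Luca and I.~E. Shparlinski, \emph{Average multiplicative orders of elements modulo $n$}, Acta Arith. \textbf{109} (2003), 387--411.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{OA}
OpenAI, \emph{The extended Riemann hypothesis for Dedekind zeta functions}, preprint, December 2026.

\bibitem{Se}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Sh}
I.~E. Shparlinski, \emph{On some dynamical systems in finite fields and residue rings}, Discrete Contin. Dyn. Syst. \textbf{17} (2007), 901--917.

\end{thebibliography}

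\end{document}
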